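\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construct}[thm]{Construction}
\newtheorem{subsec}[thm]{}
\newenvironment{headed}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}
\newcommand{\map}{\operatorname{map}_{\ast}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CW}{\operatorname{CW}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_{p}}
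\newcommand{\Sph}{\mathbb S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fX}{\mathfrak X}
\newcommand{\piA}{\pi_{A}}
\newcommand{\bA}{\bar{A}}
\newcommand{\PAa}{$\Pi_{A}$-algebra}
\begin{document}
\title{Completeness of cohomology obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology obstructions compared by Baues and Blanc decide whether a \PAa\ comes from a realistic mapping algebra. We study when they also decide whether it comes from a space, for $A$ a simply connected finite suspension. We determine all $A$ for which realistic mapping algebras are equivalent to $A$-cellular spaces; they include complexes that are not wedges of spheres. If $A$ is a Moore space, or has rational homology and is not stably a wedge of spheres, we construct a non-realizable \PAa\ all of whose obstructions vanish. In particular, the obstruction theory for a two-cell complex is complete exactly when the attaching map is stably trivial.
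\end{abstract}
\maketitle

\section{Introduction}

An obstruction theory for realizing an algebraic structure should do two things: the classes should vanish when a realization exists, and their vanishing should produce one. For the homotopy groups of a space, the theory of Blanc, Dwyer and Goerss \cite{BDG} does both. Baues and Blanc \cite{BB} compared it with the theories based on track categories and on rectification of diagrams, allowing the spheres to be replaced by the suspensions of an object $A$.

Their final result \cite[Theorem 10.11]{BB} has two parts. The cohomology classes are the obstructions to constructing a \emph{realistic mapping algebra}, and constructing one is equivalent to solving the original problem. They assume that $\map(A,-)$ commutes with the realization of all cofibrant simplicial objects \cite[Definition 7.1]{BB}. The first part is now known without this hypothesis. The purpose of this paper is to find out how far the second part extends.

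\begin{headed}{The setting}\label{ssetting}
Throughout, $A$ is a non-contractible suspension of a finite connected complex, and $A_{k}:=\Sigma^{k}A$. Let $\Theta$ be the $\infty$-category of finite wedges of the spaces $A_{k}$, $k\geq 0$, and all pointed maps between them.

A \emph{\PAa} is a contravariant functor $\Lambda$ from the homotopy category of $\Theta$ to pointed sets which takes wedges to products. We write $\Lambda_{k}$ for the group $\Lambda\{A_{k}\}$. We say that $\Lambda$ is \emph{realizable} if it is isomorphic to $\piA X:=[-,X]$ for some pointed space $X$.

A \emph{realistic mapping algebra} is a contravariant functor $\fX$ from $\Theta$ to spaces which takes wedges to products, and for which each $\fX\{\Sigma W\}\to\Omega\fX\{W\}$ is an equivalence. This is the homotopy invariant form of \cite[Definition 8.8]{BB}; such functors are called loop models in \cite{Bal}. The basic example is $\fM X:=\map(-,X)$.
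\end{headed}

\begin{headed}{The problem}
For every $A$ and $\Lambda$ there is a tower of moduli spaces whose limit is the space of realistic mapping algebras $\fX$ with $\pi_{0}\fX\cong\Lambda$. The obstruction to reaching its $m$-th stage lies in the Andr\'e-Quillen group $H^{m+2}(\Lambda;\Omega^{m}\Lambda)$ (see \cite{P,Bal,BP2}). So the stages can be chosen in such a way that all obstructions vanish if and only if such an $\fX$ exists. In that case we call $\Lambda$ \emph{unobstructed}. We say that $A$ is \emph{complete} if every unobstructed \PAa\ is realizable.
\end{headed}

Our first result identifies the complexes for which the whole homotopy theory is recovered.

\begin{thm}\label{tA}
Let $H_{n}A$ be the first non-zero reduced homology group of $A$. The functor $\fM$ is an equivalence from $A$-cellular spaces to realistic mapping algebras if and only if both of the following hold:
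\begin{enumerate}
\item[(S1)] $H_{n}A$ is free, and each of its endomorphisms is induced by a self-map of $A$.
\item[(S2)] The cofiber $\bA$ of a map $\bigvee S^{n}\to A$ inducing an isomorphism on $H_{n}$ is a homotopy retract of a finite wedge of spaces $A_{k}$ with $k\geq 1$.
\end{enumerate}
In this case $A$ is complete, and is stably a wedge of spheres.
\end{thm}

The conditions can hold when $A$ is not a wedge of spheres and the hypothesis of \cite{BB} fails (Example \ref{egood}). Failure of the equivalence does not by itself prevent $A$ from being complete, since $\Lambda$ might be realized by a space unrelated to $\fX$. Our second result rules this out in most cases.

\begin{thm}\label{tB}
Assume that $A$ is not stably a wedge of spheres, and that either $\tilde{H}_{\ast}(A;\Q)\neq 0$, or $A$ is a Moore space $S^{n}\cup_{m}e^{n+1}$. Then there is an unobstructed \PAa\ $\Lambda$, with $\Lambda_{k}=0$ for large $k$, which is not realizable.
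\end{thm}

\begin{cor}\label{cC}
\begin{enumerate}
\item[(a)] A non-contractible complex $S^{n}\cup_{\theta}e^{m}$, with $m>n\geq 2$ and $\theta$ a suspension, is complete if and only if $\theta$ is stably trivial.
\item[(b)] If $A$ is $(n-1)$-connected, $\dim A\leq 2n-1$, and $\tilde{H}_{\ast}(A;\Q)\neq 0$, then $A$ is complete if and only if it is a wedge of spheres.
\end{enumerate}
\end{cor}

Thus Theorem \ref{tA} covers every $A$, but our description of the complete complexes is not exhaustive. We do not know whether completeness alone implies (S1) and (S2). The undecided cases are among the rationally trivial complexes other than the Moore spaces above, and the complexes which are stably wedges of spheres but fail (S1) or (S2).

\begin{headed}{Earlier work}
The equivalence of Theorem \ref{tA} is known for spheres (see \cite[\S 9]{BB}, \cite{BCV}, and \cite{P}). Balderrama and Pstr\k{a}gowski \cite{Bal,BP1,BP2} develop the obstruction theory for loop models in great generality, and recognize many $\infty$-categories as categories of loop models. It is noted in \cite[\S 7]{BB}, following \cite{Bl}, that the method does not apply to Moore spaces. Likewise, Badzioch, Blanc and Dorabia{\l}a \cite{BBD} remark that mapping algebras recover the target only for special $A$, and add further structure to treat the general case. These remarks concern the reconstruction procedure; they do not exhibit an unobstructed algebra with no realization at all.

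The closest classification known to us is that of Bittner \cite{Bit}, building on \cite{BD}. She shows that the spaces $\map(A,X)$ are the algebras over a Lawvere theory only when $A$ is a wedge of spheres of a single dimension. That notion does not include the condition on loops, which accounts for the different answer here. The arguments of Section \ref{cdisc} resemble her use of Eilenberg-Mac~Lane spaces as test objects.
\end{headed}

\begin{headed}{Organization}
Section \ref{cdec} introduces decomposable maps, which provide most of our unobstructed algebras. Section \ref{creal} proves that (S1) and (S2) are sufficient. Section \ref{cdisc} treats algebras concentrated in one degree. In Section \ref{cwh} we use Whitehead products to extract a map of spaces from an abstract isomorphism of \PAa s. Theorem \ref{tB} is proved in Sections \ref{crat} and \ref{cmoore}, and the remaining statements in Section \ref{cclass}.
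\end{headed}

\begin{headed}{Notation and conventions}\label{snot}
We write $\tau_{\leq t}X$ for a Postnikov section, and $X\langle t\rangle$ for the $t$-connected cover. A connective spectrum $Y$ and the space $\Omega^{\infty}Y$ are denoted by the same letter. Every $W\in\Theta$ is a suspension in the evident way, so $[W,X]$ is a group. Since $W$ is simply connected, a space realizing a \PAa\ may be replaced by its universal cover.

When we \emph{work at a prime $p$}, all targets are $p$-local and simply connected, and the homology, connectivity and dimension of objects of $\Theta$ are those of their localizations. Then $n$ and $D$ denote the least and greatest degrees in which $\tilde{H}_{\ast}(A;\Fp)\neq 0$, so $A_{(p)}$ has cells only in dimensions $n,\dotsc,D$. Localization of the target localizes the nilpotent groups $[W,X]$ (see \cite{HMR}). Hence a realizable algebra consisting of $p$-local groups has a $p$-local realization. The maps in $\Theta$ itself are always integral maps.
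\end{headed}

\section{Decomposable maps}\label{cdec}

The condition on loops says nothing about $\pi_{0}\fX\{A\}$. We use this freedom to modify a realizable mapping algebra.

\begin{defn}
Let $\Theta^{+}\subseteq\Theta$ consist of the wedges of spaces $A_{k}$ with $k\geq 1$. A map $W\to X$, with $W\in\Theta$, is \emph{decomposable} if it factors up to homotopy through an object of $\Theta^{+}$. Let $\fD X\{W\}\subseteq\map(W,X)$ be the union of the components of decomposable maps.
\end{defn}

The decomposable classes form a subgroup of $[A,X]$, since a product of two of them factors through a wedge.

\begin{lemma}\label{lunob}
The \PAa\ $\pi_{0}\fD X$ is unobstructed, for any $X$. So is any \PAa\ $\Lambda$ with $\Lambda_{k}=0$ for all $k\geq 1$.
\end{lemma}

\begin{proof}
The subfunctor $\fD X\subseteq\fM X$ takes wedges to products. Every map out of $\Sigma W$ is decomposable, so $\fD X\{\Sigma W\}=\Omega\map(W,X)=\Omega\fD X\{W\}$. Thus $\fD X$ is realistic. In the second case $\Lambda$ is itself a realistic mapping algebra with discrete values.
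\end{proof}

For the rest of this section we work at a prime $p$ with $\tilde{H}_{\ast}(A;\Fp)\neq 0$.

\begin{lemma}\label{lrefine}
Let $j\geq n$, and assume that all maps $A\to\Omega^{k}Y$ are decomposable for $1\leq k\leq j-n$. Then each decomposable map $A\to Y$ factors through a $j$-connected object of $\Theta^{+}$.
\end{lemma}

\begin{proof}
Factor the map as $A\to W\to Y$ with $W\in\Theta^{+}$. If $A_{k}$ is a summand of $W$ with $k\leq j-n$, the adjoint of $A_{k}\to Y$ is decomposable. So $A_{k}\to Y$ factors through a wedge of spaces $A_{k'}$ with $k'>k$. After finitely many such replacements all summands have $k>j-n$.
\end{proof}

\begin{lemma}\label{lsplit}
Assume that:
\begin{enumerate}
\item[(a)] every map from $A$ to an $n$-connected $p$-local spectrum with finitely many non-zero homotopy groups is decomposable;
\item[(b)] $H^{n}(A;\Fp)$ has no proper non-zero subspace invariant under all self-maps of $A$.
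\end{enumerate}
Then $\Sigma^{\infty}A$ is $p$-locally a wedge of spheres.
\end{lemma}

\begin{proof}
We may assume $D>n$. Let $C^{i}\subseteq H^{i}(A;\Fp)$ consist of the pullbacks of the generator along stable maps $A\to S^{i}_{(p)}$. Collapsing onto a top cell gives a map $A\to\tau_{\leq 2D}\Sigma^{D}\Sph_{(p)}$ which is non-zero on $H^{D}(-;\Fp)$. By (a) and Lemma \ref{lrefine} it factors through a $(D-1)$-connected $W\in\Theta^{+}$. So some summand $A_{D-n}$ of $W$ has a map to $\tau_{\leq 2D}\Sigma^{D}\Sph_{(p)}$ which is non-zero on $H^{D}(-;\Fp)$. This map lifts to $\Sigma^{D}\Sph_{(p)}$ for dimensional reasons. Hence $C^{n}\neq 0$, and $C^{n}=H^{n}(A;\Fp)$ by (b).

For $i>n$, the same lemma shows that each class in $H^{i}(A;\Fp)$ is pulled back from an $(i-1)$-connected $W\in\Theta^{+}$. As $H^{i}(W;\Fp)$ is a sum of copies of $H^{n}(A;\Fp)$, the class lies in $C^{i}$. A basis of $\tilde{H}^{\ast}(A;\Fp)$ now gives a stable map to a wedge of $p$-local spheres which is a mod $p$ homology isomorphism. By finite type it is a $p$-local equivalence.
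\end{proof}

If the conclusion holds at every prime, then $H_{\ast}A$ is free and the stable Hurewicz map is onto. In that case $A$ is stably a wedge of spheres.

\section{Realizing mapping algebras}\label{creal}

In general $\map(A,-)$ does not commute with geometric realization. Under (S1) and (S2), it does so for resolutions of realistic mapping algebras.

\begin{prop}\label{psuff}
If $A$ satisfies \textup{(S1)} and \textup{(S2)}, then it is stably a wedge of spheres, and $\fM$ is an equivalence from $A$-cellular spaces to realistic mapping algebras.
\end{prop}

\begin{proof}
Write $S\to A\to\bA$ for the cofiber sequence of (S2). A map from $A$ to an $n$-connected space factors through $\bA$, so it is decomposable. Together with (S1), this gives the hypotheses of Lemma \ref{lsplit} at every prime. So we can choose $K$ such that $A_{K}$ is a wedge of spheres, and then the cofiber sequence splits after $K$ suspensions.

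Let $\fX$ be realistic. Like any functor on $\Theta$ taking wedges to products, it is the objectwise realization of $\fM X_{\bullet}$ for a simplicial space $X_{\bullet}$ whose terms are possibly infinite wedges of the $A_{k}$ (see \cite[\S 5.5.8]{Lu}). The left adjoint of $\fM$ takes $\fX$ to the $A$-cellular space $X:=|X_{\bullet}|$. For a finite complex $Z$, put
$$
E(Z):=|\map(Z,X_{\bullet})|,
$$
and let $\lambda_{i}(Z):\pi_{i}E(Z)\to[\Sigma^{i}Z,X]$ be the natural map. The functor $E$ takes finite wedges to products, and restricts to $\fX$ on $\Theta$. So if $Z$ is a retract of an object of $\Theta$, then $\pi_{i}E(Z)=\pi_{0}E(\Sigma^{i}Z)$ and $\lambda_{i}(Z)=\lambda_{0}(\Sigma^{i}Z)$. This applies to $A$ and to $\bA$. We shall prove that every $\lambda_{i}(A)$ is bijective.

\emph{Step 1.} Each $X_{m}$ is $(n-1)$-connected. Looping commutes with the realization of connected simplicial spaces \cite[Theorem 12.3]{May}, so all $\lambda_{i}(S)$ are bijective.

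The group $\pi_{n}X_{m}$ is a sum of copies of $H_{n}A$. So (S1) implies that the homomorphism
$$
[A,X_{m}]\longrightarrow[S,X_{m}]=\Hom(H_{n}A,\pi_{n}X_{m})
$$
is onto. Both $\map(A,X_{\bullet})$ and $\map(S,X_{\bullet})$ are simplicial loop spaces, so they satisfy the $\pi_{\ast}$-Kan condition, and a surjection of simplicial groups is a Kan fibration. By \cite[Theorem B.4]{BF}, realization therefore yields a fiber sequence
\begin{equation}\label{efib}
E(\bA)\longrightarrow E(A)\longrightarrow E(S),
\end{equation}
whose second map is onto on $\pi_{0}$. It maps to the corresponding fiber sequence of mapping spaces into $X$.

\emph{Step 2.} For $i\geq K$, the map $\pi_{i}E(\bA)\to\pi_{i}E(A)$ is $\pi_{0}E(\Sigma^{i}\bA)\to\pi_{0}E(\Sigma^{i}A)$. It is split injective, with cokernel $\pi_{0}E(\Sigma^{i}S)$. For $i>K$, the exact sequence of \eqref{efib} identifies this cokernel with $\pi_{i}E(S)\cong[\Sigma^{i}S,X]$. By naturality the identification is $\lambda_{0}(\Sigma^{i}S)$. Thus $\lambda_{0}(S^{m})$ is bijective for all $m>n+K$. For $i>K$ the space $A_{i}$ is a wedge of such spheres, so $\lambda_{i}(A)=\lambda_{0}(A_{i})$ is bijective.

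\emph{Step 3.} Let $k\geq 0$, and assume $\lambda_{i}(A)$ is bijective for all $i>k$. By (S2), each $\lambda_{i}(\bA)$ is a retract of a product of maps $\lambda_{i+a}(A)$ with $a\geq 1$. So $\lambda_{k}(\bA)$ is bijective, and a diagram chase in \eqref{efib} shows that the homomorphism $\lambda_{k}(A)$ is injective. If $k\geq 1$, it follows that $\lambda_{k-1}(\bA)$ is injective, and a second chase shows that $\lambda_{k}(A)$ is onto. If $k=0$, we get surjectivity from that of $\lambda_{0}(\bA)$ and of $\pi_{0}E(A)\to\pi_{0}E(S)\cong[S,X]$. This completes a descending induction.

As the spaces involved are grouplike, the unit $\fX\to\fM X$ is an equivalence. By the triangle identity, the counit at any space $Y$ then induces an equivalence on $\map(A,-)$. If $Y$ is $A$-cellular, the counit is such a map between $A$-cellular spaces, hence an equivalence (see \cite[Ch.~2]{DF}).
\end{proof}

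\section{Discrete algebras}\label{cdisc}

In this section $\tilde{H}_{\ast}(A;\Q)\neq 0$, and we work at a prime $p$. We first record what $\piA X$ says about the ordinary homotopy groups of $X$.

\begin{lemma}\label{ldetect}
There is a constant $c\geq D$, depending only on $A$ and $p$, such that:
\begin{enumerate}
\item[(a)] If $m\geq c$ and $[A_{k},X]$ is zero (respectively, finite) whenever $|k-m|\leq c$, then $\pi_{m}X$ is zero (respectively, finite).
\item[(b)] If $m\geq n$ and $\pi_{i}X=0$ for $m<i\leq m+D$, then $[A_{m-n},X]\cong\Hom(H_{n}A,\pi_{m}X)$.
\item[(c)] If $m\geq D$ and $\pi_{i}X=0$ for $m-D\leq i<m$, then $[A_{m-D},X]\cong H^{D}A\otimes\pi_{m}X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the thick subcategory theorem \cite{HS}, a finite $p$-local spectrum with non-zero rational homology generates all finite $p$-local spectra under cofibers and retracts. So $\Sph_{(p)}$ is a retract of a spectrum built from finitely many shifts of $A_{(p)}$. After enough suspensions, the attaching maps and the retraction exist unstably. Now (a) follows from the Puppe sequences. Parts (b) and (c) are elementary obstruction theory.
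\end{proof}

\begin{cor}\label{cgap}
Assume that $H_{n}A$ is infinite, and that $[A_{k},X]=0$ for $k_{0}\leq k\leq k_{1}$, where $k_{0}\geq 0$ and $k_{0}+3c<k_{1}\leq\infty$. Then $\pi_{i}X=0$ for $k_{0}+n\leq i\leq k_{1}-c$. If $H_{\ast}A$ is free, or if all the groups $[A_{k},X]$ are finite, this extends to $k_{0}+n\leq i\leq k_{1}+D$.
\end{cor}

\begin{proof}
Part (a) of the lemma gives vanishing for $k_{0}+c\leq i\leq k_{1}-c$. Proceed downwards by (b), since $\Hom(H_{n}A,\pi)=0$ implies $\pi=0$. Proceed upwards by (c), since $H^{D}A\otimes\pi=0$ implies $\pi=0$ when $H^{D}A$ is free or $\pi$ is a finite $p$-group.
\end{proof}

\begin{prop}\label{pdisc}
Assume that every \PAa\ $\Lambda$ with $\Lambda_{k}=0$ for $k\geq 1$ is realizable. Then $H_{n}A$ is free, and condition \textup{(b)} of Lemma \ref{lsplit} holds.
\end{prop}

\begin{proof}
Suppose first that $H_{n}A$ is finite. Let $\ell>n$ be the least degree with $\tilde{H}^{\ell}(A;\Q)\neq 0$. For $s\geq 1$, the functor
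$$
W\longmapsto\bigl(H^{\ell}(W;\Z)/\text{torsion}\bigr)\otimes\Z/p^{s}
$$
is a \PAa\ which vanishes on $\Theta^{+}$. Let $X$ realize it. We shall bound the exponent of $[A,X]$ independently of $s$, which is a contradiction.

By Lemma \ref{ldetect}(a), $X$ has only finitely many non-zero homotopy groups. The groups $[A_{k},X]$ are finite and $A$ is rationally a wedge of spheres, so $\pi_{i}X$ is torsion for $i\geq\ell$. Let $m$ be maximal such that $\pi:=\pi_{m}X$ is not a rational vector space. Then $X\langle m\rangle$ is rational, with homotopy only in degrees below $\ell$, so $\map(A,X\langle m\rangle)$ is contractible. Hence $[A_{k},X]\to[A_{k},\tau_{\leq m}X]$ is injective for $k=0$, and bijective for $k\geq 1$.

For $m\geq n+1$ we have
$$
\Hom(H_{n}A,\pi)=[A_{m-n},\tau_{\leq m}X],\qquad
\Ext(H_{n}A,\pi)\subseteq[A_{m-n-1},\tau_{\leq m}X].
$$
If $m\geq n+2$, both groups vanish and $\pi$ is uniquely $p$-divisible, contrary to the choice of $m$. If $m=n+1$, then $\pi$ is non-zero and torsion-free, so $\ell>n+1$ and $H_{n+1}A$ is finite. Thus $[A,\tau_{\leq m}X]$ is built from a subgroup of $H^{n}(A;\pi_{n}X)$ and, only when $H_{n+1}A$ is finite, a subquotient of $H^{n+1}(A;\pi_{n+1}X)$. Its exponent is therefore bounded in terms of $A$.

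So $H_{n}A$ is infinite. Let $V\subseteq H^{n}(A;\Fp)$ be a non-zero invariant subspace. The classes in $H^{n}(W;\Fp)$ whose restriction to each summand $A$ lies in $V$ form a \PAa\ vanishing on $\Theta^{+}$. By Corollary \ref{cgap}, a realization $X$ has $\pi_{i}X=0$ for $i>n$, so $V\cong\Hom(H_{n}A,\pi_{n}X)$. Then $\pi_{n}X$ is a non-zero finite $p$-group, so $|V|\geq|\Hom(H_{n}A,\Fp)|$. Thus $V=H^{n}(A;\Fp)$. Taking for $V$ the reductions of integral classes shows that $H_{n}A$ is free.
\end{proof}

\section{Whitehead products}\label{cwh}

If $B$ realizes $\pi_{0}\fD Y$, there need not be any map from $B$ to $Y$. We get a substitute by placing a second copy of $Y$ in high dimensions, tied to the first by Whitehead products.

\begin{construct}\label{cmodel}
Let $R$ be one of the commutative ring spectra $H\Fp$ or $\tau_{\leq s}\Sph_{(p)}$, and let $Y$ be a simply connected $R$-module. Note that any $p$-local spectrum whose homotopy lies in an interval $[t-s,t]$ is a module over $R=\tau_{\leq s}\Sph_{(p)}$, because $Y\to\tau_{\leq t}(R\wedge Y)$ is an equivalence.

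Let $K_{N}:=\Omega^{\infty}\Sigma^{N}R$, and let $z_{N}\in\pi_{N}K_{N}$ be the unit. A point of $K_{N}$ is a module map $R\to\Sigma^{N}R$. Taking its fiber defines a local system $E_{N}$ of $R$-modules on $K_{N}$, with value $R\vee\Sigma^{N-1}R$ at the base point. Define $X(Y;N)$ and $X(Y;N,M)$ to be the total spaces of the fibrations
$$
\Omega^{\infty}(Y\wedge_{R}E_{N})\ \text{ over }K_{N},\qquad
\Omega^{\infty}(Y\wedge_{R}E_{N}\wedge_{R}E_{M})\ \text{ over }K_{N}\times K_{M}.
$$
Their fibers are $Y\vee\Sigma^{N-1}Y$ and $Y\vee\Sigma^{N-1}Y\vee\Sigma^{M-1}Y\vee\Sigma^{L}Y$, where $L:=N+M-2$. We regard $z_{N}$ and $z_{M}$ as homotopy classes of the total space, by means of the zero section.

The loop space of the total space is a semidirect product. So the Whitehead product with $z_{N}$ is given on the fiber, up to sign, by the monodromy along $z_{N}$ minus the identity. This is the map which shifts the summand $R$ of $E_{N}$ to the summand $\Sigma^{N-1}R$. Hence for $W\in\Theta$ and $b\in[W,Y]$:
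\begin{equation}\label{ewh}
[b,z_{N}]=\pm\Sigma^{N-1}b,\qquad [[b,z_{N}],z_{M}]=\pm\Sigma^{L}b .
\end{equation}
\end{construct}

For the rest of this section we work at $p$, and assume that $H_{n}A$ is free. A map $\Phi:\Omega B\to\Omega Y'$ induces functions $\Phi_{\ast}:[W,B]\to[W,Y']$ for $W\in\Theta$. These commute with suspended maps in $\Theta$, but need not commute with the others.

\begin{prop}\label{pcompare}
Let $Y$ be a $j$-connected $p$-local spectrum with $\pi_{i}Y=0$ for $i>t$, where $n\leq j<t$. Assume that either
\begin{enumerate}
\item[(F)] $Y=K(\Fp,t)$, or
\item[(D)] $H_{\ast}A$ is free and $\pi_{t}Y$ is divisible.
\end{enumerate}
Then there is an unobstructed \PAa\ $\Lambda$, with $\Lambda_{k}=0$ for large $k$, such that any realization of $\Lambda$ yields the following.
\begin{enumerate}
\item[(a)] A simply connected space $B$ with no homotopy above degree $t$, such that $\piA B\cong\pi_{0}\fD Y$.
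\item[(b)] A $j$-connected $p$-local spectrum $Y'$ with no homotopy above degree $t$, such that $\piA Y'\cong\piA Y$.
\item[(c)] A map $\Phi:\Omega B\to\Omega Y'$ inducing an isomorphism $\pi_{t}B\cong\pi_{t}Y'=:\pi$.
\end{enumerate}
Moreover, in case \textup{(D)} the two maps $i_{B}:K(\pi,t)\to B$ and $i_{Y'}:K(\pi,t)\to Y'$ have the same kernel on $H^{t}(W;\pi)$, for each $W\in\Theta$.
\end{prop}

\begin{proof}
Take $R=H\Fp$ in case (F), and $R=\tau_{\leq t}\Sph_{(p)}$ in case (D). Choose $N$ and $M-N$ larger than $10(t+c)$, and put $X:=X(Y;N,M)$ and $\Lambda:=\pi_{0}\fD X$. The homotopy groups of $X$ lie in the four intervals
$$
[j+1,\,t],\qquad[N,\,N+t],\qquad[M,\,M+t],\qquad[L+j+1,\,L+t],
$$
and they are finite in case (F). We have $\tau_{\leq t}X\simeq Y\simeq\Omega^{L}X$. All the groups $\Lambda_{k}$ are $p$-local, including the subgroup $\Lambda_{0}\subseteq[A,Y]$, which is a union of images of $\Z_{(p)}$-modules.

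Let $X'$ be a $p$-local realization of $\Lambda$. If $\pi_{i}X=0$ for $a<i<b$, then $\Lambda_{k}=0$ for $a-n<k<b-D$. So Corollary \ref{cgap} shows that $\pi_{i}X'=0$ in the three gaps between the intervals, and above the last one.

Set $B:=\tau_{\leq t}X'$ and $Y':=\Omega^{L}X'$. Then $\piA B$ agrees with $\Lambda$ in degrees $k\leq t$ and vanishes in higher degrees, which gives (a). The space $Y'$ has homotopy only in degrees $j+1,\dotsc,t$. As it is an $L$-fold loop space and $L>t+1$, it is an infinite loop space. Also
$$
[W,Y']=\Lambda\{\Sigma^{L}W\}=[\Sigma^{L}W,X]=[W,Y]
$$
naturally in $W$, which gives (b). Let $\eta:\piA B\to\piA Y'$ be the injection corresponding to $\pi_{0}\fD Y\subseteq\piA Y$.

Choose $\iota:S^{n}\to A$ representing a basis element of $H_{n}A$. There is a class $y\in[A_{N-n},K_{N}]$ with $y\iota=e\cdot z_{N}$ for a non-zero integer $e$, and we can take $e=1$ in case (F). In case (D) this holds because stable cohomotopy is rationally cohomology. Similarly, choose $y'\in[A_{M-n},K_{M}]$ with $y'\iota=e\cdot z_{M}$. Both $y$ and $y'$ are elements of $\Lambda$, so they determine maps into $X'$ as well.

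We claim that in $X'$ we have $y\iota=e\hat{z}$ and $y'\iota=e\hat{z}'$, for some $\hat{z}\in\pi_{N}X'$ and $\hat{z}'\in\pi_{M}X'$. Only case (D) needs proof. Choose $q:A_{N-D}\to S^{N}$ representing a basis element of $H^{D}A$. The operation $y\mapsto y\iota q$ is induced by a map in $\Theta$, and computing in $X$ shows that $y\iota q$ is divisible by $e$ in $\Lambda_{N-D}$. By Lemma \ref{ldetect}(c), in $X'$ this element is $[q]\otimes y\iota\in H^{D}A\otimes\pi_{N}X'$. So $y\iota$ is divisible by $e$. The same argument applies to $y'$.

The iterated commutator with $\hat{z}$ and $\hat{z}'$ is a map $\Omega X'\wedge S^{N-1}\wedge S^{M-1}\to\Omega X'$. Its adjoint $\Omega X'\to\Omega Y'$ factors through $\tau_{\leq t-1}\Omega X'=\Omega B$, and this defines $\Phi$. Thus $\Phi_{\ast}b=\pm[[b,\hat{z}],\hat{z}']$.

The class $[[b,y\iota],y'\iota]$ is obtained from $(b,y,y')$ by precomposing with a map
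$$
A_{k+L}\longrightarrow A_{k}\vee A_{N-n}\vee A_{M-n}
$$
in $\Theta$. So it can be computed either in $X'$ or in $X$. Using bilinearity in the two spherical variables, and \eqref{ewh}, we find:
\begin{equation}\label{ekey}
e^{2}\,\Phi_{\ast}(b)=\pm e^{2}\,\eta(b)\qquad\text{for all }b\in[A_{k},B].
\end{equation}
For $k=t-n\geq 1$, the map $\eta$ is an isomorphism $\Hom(H_{n}A,\pi_{t}B)\to\Hom(H_{n}A,\pi_{t}Y')$, and $\Phi_{\ast}$ is a homomorphism. Either $e=1$ or these groups are divisible, so $\Phi_{\ast}=\pm\eta$ in this degree. This proves (c). It also follows that $\Phi_{\ast}i_{B}=i_{Y'}$, since $\Phi\circ\Omega i_{B}$ lifts to the top Postnikov layer of $\Omega Y'$.

Finally, in case (D) any $\kappa\in H^{t}(A_{k};\pi)$ can be written as $e^{2}\kappa_{1}$. By \eqref{ekey},
$$
\eta(i_{B}\kappa)=e^{2}\eta(i_{B}\kappa_{1})=\pm e^{2}\Phi_{\ast}(i_{B}\kappa_{1})=\pm i_{Y'}\kappa .
$$
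Since $\eta$ is injective, the kernels agree.
\end{proof}

The failure of $\Phi_{\ast}$ to be natural is invisible on the bottom homotopy group:

\begin{lemma}\label{lbottom}
Let $\Phi:\Omega B\to\Omega Y'$ be any map, where $Y'$ is $p$-local and $j$-connected for some $j\geq n$. Let $\rho$ be the fundamental class in $H^{j+1}(Y';\pi_{j+1}Y')$. If $W\in\Theta^{+}$ is $j$-connected, then for all $f:A\to W$ and $b:W\to B$ we have
$$
\rho\circ\Phi_{\ast}(bf)=\rho\circ\Phi_{\ast}(b)\circ f .
$$
\end{lemma}

\begin{proof}
Since $W$ is $j$-connected, the class $\Omega\rho\circ\Phi\circ\Omega b\in H^{j}(\Omega W;\pi_{j+1}Y')$ is the loop of a class $\gamma\in H^{j+1}(W;\pi_{j+1}Y')$. Hence $\rho\,\Phi_{\ast}(bg)=\gamma g$ for every map $g:W_{1}\to W$ in $\Theta$. Take $g=f$ and $g=\mathrm{id}_{W}$.
\end{proof}

\section{Complexes with rational homology}\label{crat}

We can now prove the first case of Theorem \ref{tB}, in contrapositive form.

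\begin{thm}\label{trat}
Assume that $\tilde{H}_{\ast}(A;\Q)\neq 0$, and that every unobstructed \PAa\ which vanishes in large degrees is realizable. Then $A$ is stably a wedge of spheres.
\end{thm}

\begin{proof}
We work at an arbitrary prime $p$. By Lemma \ref{lunob} and Proposition \ref{pdisc}, the group $H_{n}A$ is free and condition (b) of Lemma \ref{lsplit} holds. It remains to verify condition (a).

We shall twice use the following observation. Suppose Proposition \ref{pcompare} and Lemma \ref{lrefine} both apply to $Y$, and let $w'\in[A,B]$. Since $\piA B\cong\pi_{0}\fD Y$, we can write $w'=bf'$ with $f':A\to W_{1}$ and $b:W_{1}\to B$, where $W_{1}\in\Theta^{+}$ is $j$-connected. By Lemma \ref{lbottom},
\begin{equation}\label{eobs}
\rho\,\Phi_{\ast}(w')=\rho\,v\quad\text{for the decomposable class }v:=\Phi_{\ast}(b)f'\in[A,Y'].
\end{equation}

\emph{Step 1: Eilenberg-Mac~Lane spaces.} We show by induction on $t>n$ that every map $A\to K(\Fp,t)$ is decomposable. Apply case (F) with $j=t-1$, so that $Y'=K(\pi,t)$. Lemma \ref{lrefine} applies to $Y$ by the inductive hypothesis. Any $w\in[A,Y']$ is $\Phi_{\ast}(i_{B}w)$, and $\rho$ is an equivalence, so $w$ is decomposable by \eqref{eobs}. As $\piA Y'\cong\piA Y$, the same holds for all maps $A\to K(\Fp,t)$.

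By Lemma \ref{lrefine}, for each $t>n$ there is thus a map $f_{t}:A\to W_{t}$, with $W_{t}\in\Theta^{+}$ $(t-1)$-connected, which is onto on $H^{t}(-;\Fp)$. All classes in $H^{t}(W_{t};\Fp)$ are integral, because $H_{n}A$ is free. So $H_{\ast}A$ is free, and $f_{t}$ is split injective on $H_{t}$. Consequently, every map $A\to K(G,t)$ is decomposable, for all $t>n$ and all $\Z_{(p)}$-modules $G$.

\emph{Step 2: a minimal counterexample.} Suppose that (a) fails. Among $n$-connected $p$-local spectra $Y$ admitting an indecomposable map $A\to Y$, choose one whose top non-zero homotopy group is in the least possible degree $t$. Among these, choose one whose connectivity $j\geq n$ is as large as possible. By Step 1, we have $j+1<t$.

We may assume that $\pi_{t}Y$ is divisible. To see this, embed it in a divisible $\Z_{(p)}$-module $G$, and push the last $k$-invariant forward to get a map $Y\to Y^{+}$ with cofiber $K(G/\pi_{t}Y,t)$. Suppose the image of $w\in[A,Y]$ in $Y^{+}$ is $xf$, where $f:A\to W$, $x:W\to Y^{+}$ and $W\in\Theta^{+}$. As $H_{\ast}W$ is free, $H^{t}(W;G)\to H^{t}(W;G/\pi_{t}Y)$ is onto. So after subtracting a class coming from $K(G,t)$, we can lift $x$ to $x_{0}:W\to Y$. Then $w-x_{0}f$ vanishes in $\tau_{\leq t-1}Y=\tau_{\leq t-1}Y^{+}$, so it comes from $K(\pi_{t}Y,t)$. By Step 1 it is decomposable, and so is $w$. Hence $Y^{+}$ is again a counterexample, with the same $t$ and $j$.

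Apply case (D) of Proposition \ref{pcompare}. Lemma \ref{lrefine} applies to $Y$, by minimality of $t$. Since $\piA Y'\cong\piA Y$, there is an indecomposable class $w\in[A,Y']$. We shall show that it is decomposable after all.

\emph{Step 3: transfer to $B$.} Put $B_{-}:=\tau_{\leq t-1}B$ and $Y'_{-}:=\tau_{\leq t-1}Y'$. Let $k_{B}$ and $k_{Y'}$ be the last $k$-invariants, with values in $K(\pi,t+1)$. The map $\Phi$ induces $\Phi_{-}:\Omega B_{-}\to\Omega Y'_{-}$, and $\Omega k_{Y'}\circ\Phi_{-}\simeq\Omega k_{B}$.

By minimality of $t$ and Lemma \ref{lrefine}, the image of $w$ in $Y'_{-}$ is a composite
$$
A\xrightarrow{\ f\ }W\xrightarrow{\ x\ }Y'_{-},
$$
where $W\in\Theta^{+}$ is $j$-connected. Write $W=\Sigma W'$ with $W'\in\Theta$, and let
$$
\kappa:=k_{Y'}x\in H^{t+1}(W;\pi)=H^{t}(W';\pi).
$$
The fiber sequence $\Omega Y'_{-}\to K(\pi,t)\to Y'$ shows that $i_{Y'}\kappa=0$. By Proposition \ref{pcompare}, also $i_{B}\kappa=0$. So the corresponding fiber sequence for $B$ provides $x':W\to B_{-}$ with $k_{B}x'=\kappa$. Now
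$$
k_{B}x'f=\kappa f=k_{Y'}xf=0,
$$
because $xf$ lifts to $w$. Therefore $x'f$ lifts to a class $w'\in[A,B]$.

\emph{Step 4: transfer back.} The class $x'':=(\Phi_{-})_{\ast}x'\in[W,Y'_{-}]$ also satisfies $k_{Y'}x''=\kappa$. So $x-x''$ lifts to some $g:W\to Y'$. Since $j+1<t$, the fundamental class $\rho$ is defined on $Y'_{-}$. Lemma \ref{lbottom} for $\Phi_{-}$, followed by \eqref{eobs}, gives
$$
\rho w=\rho gf+\rho x''f=\rho gf+\rho\,(\Phi_{-})_{\ast}(x'f)
=\rho gf+\rho\,\Phi_{\ast}(w')=\rho(gf+v),
$$
with $v$ decomposable. Hence $w-gf-v$ lifts to $Y'\langle j+1\rangle$. By maximality of $j$ it is decomposable, and then so is $w$. This contradiction proves (a), and the theorem follows from Lemma \ref{lsplit}.
\end{proof}

\section{Moore spaces}\label{cmoore}

For a Moore space the analogue of Corollary \ref{cgap} is false, since divisible homotopy groups can go undetected. We use instead an element of large order in the stable stems.

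\begin{thm}\label{tmoore}
Let $A=S^{n}\cup_{m}e^{n+1}$, with $n,m\geq 2$. There is an unobstructed \PAa\ $\Lambda$ which is not realizable, such that $\bigoplus_{k}\Lambda_{k}$ is finite.
\end{thm}

\begin{proof}
Let $p^{r}>1$ be the exact power of a prime $p$ dividing $m$. Write $q$ for the pinch map $A\to S^{n+1}$ and for its suspensions. For simply connected $p$-local $X$ there are exact sequences
\begin{equation}\label{euct}
0\to\pi_{n+k+1}X/p^{r}\xrightarrow{\ q^{\ast}\ }[A_{k},X]\to\pi_{n+k}X[p^{r}]\to 0 .
\end{equation}

Let $s:=2p^{r}(p-1)-1$, and let $\alpha$ generate the $p$-primary part of the image of $J$ in the stable $s$-stem. This group is a cyclic direct summand of order at least $p^{r+1}$ (see \cite{Ad,Qu}). So $p^{r}\alpha$ is not divisible by $p^{2r}$.

We also have $m(\alpha\wedge 1_{A})=0$ stably. Indeed, $p^{r}$ annihilates the mod $p^{r}$ Moore spectrum unless $p^{r}=2$. In that case twice the identity factors through $\eta$, while $\alpha$ is an odd multiple of $\nu$ and $\eta\nu=0$. So for large $N$ there is a map
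$$
h:A_{N+s}\longrightarrow\Sigma(A\wedge A_{N-n-2})
$$
whose composite with $\Sigma(1\wedge q):\Sigma(A\wedge A_{N-n-2})\to A_{N}$ is $\alpha\wedge 1_{A}$.

Let $Y:=\tau_{\leq n+s+1}\Sigma^{n+1}(\Sph/p^{2r})$, a module over $R:=\tau_{\leq s}\Sph_{(p)}$. Put $X:=X(Y;N)$ for $N$ large, and $\Lambda:=\pi_{0}\fD X$. The homotopy of $X$ lies in degrees $[n+1,n+s+1]$ and $[N,N+n+s]$. So $\Lambda$ is finite, and
\begin{equation}\label{evan}
\Lambda_{0}=0,\qquad\Lambda_{N-n-2}=0,\qquad\Lambda_{N+s+1}=0 .
\end{equation}
Only the first equality needs comment. We have $\pi_{n+1}X=\Z/p^{2r}$ and $[A,X]=\pi_{n+1}X/p^{r}$. For $W\in\Theta^{+}$, any map $A\to W$ factors through $q$, and $\pi_{n+1}W$ is killed by $m$. So a decomposable class is represented by an element of $\pi_{n+1}X[p^{r}]=p^{r}\pi_{n+1}X$, and is zero.

Choose $u\in[A_{1},Y]$ restricting on the bottom cell to $p^{r}$ times the bottom class of $Y$. Let $y:=z_{N}q\in\Lambda_{N-n-1}$, and set
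$$
v:=[u,y]\circ h\in\Lambda_{N+s}.
$$
This is the result of applying an operation in $\Theta$ to $(u,y)$. By \eqref{ewh}, we have $v=\pm\Sigma^{N-1}u\circ(\alpha\wedge 1_{A})$. Its restriction to the bottom cell is, up to sign, the image of $p^{r}\alpha$ in $\pi_{s}(\Sph/p^{2r})$. Hence $v\neq 0$.

Now suppose that $X'$ realizes $\Lambda$. Since $\Lambda$ consists of $p$-groups, we may replace $X'$ by the $p$-completion of its universal cover. Its homotopy groups are then Ext-$p$-complete, so they vanish if they are $p$-divisible. By \eqref{euct} and \eqref{evan}, $\pi_{n+1}X'=0$ and $\pi_{N-1}X'=0$. So in $X'$ we can write $u=\hat{u}q$ and $y=\hat{y}q$, with $\hat{u}\in\pi_{n+2}X'$ and $\hat{y}\in\pi_{N}X'$. Naturality of Whitehead products gives
$$
v=[\hat{u},\hat{y}]\circ\Sigma(q\wedge q)\circ h=\pm[\hat{u},\hat{y}]\circ\alpha\circ q .
$$
Thus $[\hat{u},\hat{y}]\circ\alpha$ is a non-zero element of $\pi_{N+n+s+1}X'$, and its order is a power of $p$. By \eqref{euct} we get $\Lambda_{N+s+1}\neq 0$, contradicting \eqref{evan}.
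\end{proof}

Theorems \ref{trat} and \ref{tmoore} together prove Theorem \ref{tB}.

\section{The classification}\label{cclass}

It remains to show that the conditions of Theorem \ref{tA} are necessary.

\begin{proof}[Proof of Theorem \ref{tA}]
Sufficiency and the last sentence follow from Proposition \ref{psuff}. Conversely, assume that $\fM$ is an equivalence. For any space $Y$ we have $\fM Y\simeq\fM\CW_{A}Y$, where $\CW_{A}Y$ is the cellular approximation. So the inclusion $\fD Y\subseteq\fM Y$ is induced by a map $X\to Y$ from an $A$-cellular space. Every map $A\to X$ is decomposable, and the homotopy fiber $F$ of $X\to Y$ has $\map(A,F)\simeq\ast$.

Suppose first that $A$ is rationally trivial. Work at a prime $p$ with $\tilde{H}_{\ast}(A;\Fp)\neq 0$, and let $p^{r}$ be the exponent of $H_{n}A$. Take $Y=K(G,n+1)$ with $G=\Z/p^{2r}$. A decomposable class in $H^{n+1}(A;G)$ comes from $H^{n+1}(A;p^{r}G)$, so it vanishes in $H^{n+1}(A;G/p^{r}G)$. But $\Ext(H_{n}A,G)$ maps onto $\Ext(H_{n}A,G/p^{r}G)\neq 0$. So some map $A\to Y$ is indecomposable.

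On the other hand, the connected space $F$ is $A$-null. Hence so is each component of $\Aut F$, and $B\Aut F$ is $\Sigma A$-null. Since $H_{n+1}(\Sigma A;\Fp)\neq 0$, the $\Sigma A$-nullification of $K(\Z/p,n+1)$ is contractible, and by induction over fibrations so is that of $Y$ (see \cite[\S\S 4, 7]{Bou}). The classifying map $Y\to B\Aut F$ is therefore null, and $X\to Y$ has a section. Then every map $A\to Y$ is decomposable, a contradiction.

So $A$ has rational homology. It is complete, so Proposition \ref{pdisc} applies at every prime. The integer $n$ of \S\ref{snot} is thus the least degree of rational homology, independently of $p$. Hence $A$ is $(n-1)$-connected and $H_{n}A$ is free.

Now take $Y=\bA$. Corollary \ref{cgap}, applied at each prime to the universal cover of $F$, shows that $\pi_{i}F=0$ for $i\geq n$. So $X\langle n\rangle\to\bA$ is an equivalence, and the quotient map $A\to\bA$ lifts to $X$. It therefore factors as $A\to W\to\bA$ with $W\in\Theta^{+}$. Since $W$ is $n$-connected, $A\to W$ extends over $\bA$. The composite $\bA\to W\to\bA$ is the identity in homology, because $H_{\ast}A\to H_{\ast}\bA$ is onto. This proves (S2).

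For (S1), let $\mathcal{R}\subseteq\End(H_{n}A)$ be the subring induced by self-maps. For each $p$, the $\mathcal{R}$-module $V:=H^{n}(A;\Fp)$ is simple, by Proposition \ref{pdisc}. Its endomorphisms are those of the discrete mapping algebra $\fM K(\Fp,n)$. As $\fM$ is fully faithful, they correspond to the elements of $H^{n}(K';\Fp)$, where $K':=\CW_{A}K(\Fp,n)$. The space $K'$ is $(n-1)$-connected, and has no homotopy above degree $n$ by Corollary \ref{cgap}. So $\Hom(H_{n}A,\pi_{n}K')\cong V$, and $\pi_{n}K'\cong\Fp$. Thus $\End_{\mathcal{R}}(V)=\Fp$. By the density theorem, $\mathcal{R}$ maps onto $\End(H_{n}A)/p$. This holds for all $p$, so $\mathcal{R}=\End(H_{n}A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cC}]
(a) If $\theta$ is stably non-trivial, then $A$ is a Moore space or has rational homology, and Theorem \ref{tB} applies. If $\theta$ is stably trivial, then $H_{n}A=\Z$, so (S1) holds. The element $\Sigma^{m-n}\theta\in\pi_{2m-n-1}S^{m}$ is in the stable range, hence zero. So $\bA=S^{m}$ is a retract of $A_{m-n}$, and (S2) holds.

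(b) Wedges of spheres satisfy (S1) and (S2). Conversely, if $A$ is complete then it is stably a wedge of spheres, by Theorem \ref{tB}. In the given range all its homology classes are then spherical, by the Freudenthal theorem.
\end{proof}

We end with two examples, both involving the Whitehead square $[\iota_{5},\iota_{5}]=\nu_{5}\eta_{8}$. This element has order two, is a suspension, and suspends to zero (see \cite{To}).

\begin{example}\label{egood}
The complex $J:=S^{5}\cup_{[\iota_{5},\iota_{5}]}e^{10}$ is not a wedge of spheres, but satisfies (S1) and (S2). So its realistic mapping algebras are equivalent to $J$-cellular spaces. The hypothesis of \cite[Definition 7.1]{BB} fails here. Indeed, let $X_{\bullet}:=J\wedge S^{5}_{\bullet}$, where $S^{5}_{\bullet}=\Delta[5]/\partial\Delta[5]$. Then $|\map(J,X_{\bullet})|$ is connected, whereas the composite $J\to S^{10}\to\Sigma^{5}J=|X_{\bullet}|$ is essential.
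\end{example}

\begin{example}
A stable splitting does not imply completeness in general. Let $A:=S^{2}\vee J$, so that $\Sigma A$ is a wedge of spheres, and put
$$
\Lambda\{W\}:=\operatorname{Coker}\bigl([W,S^{5}]\to H^{5}(W;\mathbb{F}_{2})\bigr).
$$
This \PAa\ vanishes on $\Theta^{+}$, so it is unobstructed. No map $J\to S^{5}$ has odd degree on the bottom cell, so $\Lambda_{0}\neq 0$. However, $\Lambda$ vanishes on the retract $S^{2}$ of $A$ and on all its suspensions. A realization would therefore have $\pi_{i}=0$ for all $i\geq 2$, forcing $\Lambda_{0}=0$.
\end{example}

\end{document}
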